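\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Volume-preserving mean curvature flow with rough obstacles:\\ existence, contact conditions and weak-strong uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
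We construct global weak solutions to volume-preserving mean curvature flow with obstacles by a phase field method, in every dimension, for arbitrary disjoint open obstacles and every admissible initial set of finite perimeter. For Lipschitz obstacles, the solution is an integral varifold up to the contact set and satisfies a variational inequality there. For arbitrary obstacles, these properties hold away from the non-Lipschitz boundary points, and the contact condition holds everywhere in a comparison sense. We also prove weak-strong uniqueness for $C^1$ obstacles. The multiplier is estimated through an auxiliary obstacle problem, which requires no regularity. The estimate holds until the whole interface lies on a single obstacle, and an example shows that it can fail at that time.
\end{abstract}

\noindent\textbf{MSC codes.} 35K55, 35R35, 49Q20, 53E10.

\section{Introduction}\label{sec:intro}

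\subsection{Settings and goals}

Fix $d\geq2$ and two disjoint open subsets $O_+,O_-$ of the torus $\Omega:=(\R/\mathbb Z)^d$. Either may be empty. Put
\[
O:=O_+\cup O_-,\qquad D:=\Omega\setminus\overline O,\qquad G_+:=\Omega\setminus\overline{O_-},\qquad G_-:=\Omega\setminus\overline{O_+}.
\]
Consider moving sets $U_t$ with $O_+\subset U_t\subset\Omega\setminus O_-$. Write $V$ for the outward normal speed of $\partial U_t$ and $H$ for its mean curvature, positive for balls. The \emph{obstacle problem for volume-preserving mean curvature flow} asks for such sets and a multiplier $\lambda(t)$ satisfying
\begin{equation}\label{eq:flow}
|U_t|=|U_0|,\qquad V\geq\lambda-H\ \text{ on }\partial U_t\cap G_+,\qquad V\leq\lambda-H\ \text{ on }\partial U_t\cap G_-.
\end{equation}
In $D$ this is the equation $V=\lambda-H$. On the contact set it says that an obstacle can push the interface but cannot pull it.

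Jang \cite[Theorem 1]{J25} constructed global weak solutions of the equation in $D$ that respect the constraints. In that theorem the obstacles are $C^{2,\beta}$, and the initial surface is $C^1$ and does not touch them. No law is given on the contact set, and the case of rough obstacles is raised as a problem in \cite[Remark 2]{J25}. This paper has three goals:
\begin{itemize}
\item to prove existence for all open obstacles and all initial sets of finite perimeter that respect them;
\item to show that the solutions satisfy the contact conditions in \eqref{eq:flow};
\item to show that, for $C^1$ obstacles, they agree with a strong solution whenever one exists.
\end{itemize}

\subsection{Prior work and background}

For the obstacle problem without volume constraint, variational, $C^{1,1}$ and viscosity solutions were studied in \cite{ACN12,MN15,M14}. Takasao \cite{T21} and Nik and Takasao \cite{NT25} used forced Allen-Cahn equations to obtain Brakke flows away from the obstacles. Laux and Takasao \cite{LT25} expressed the contact condition for $C^1$ obstacles as a variational inequality and proved it for almost every level set of a viscosity solution. Our condition (D.ii) below is a varifold version of theirs.

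For the volume-preserving flow without obstacles, global solutions were built by minimizing movements in \cite{MSS16}, as viscosity solutions for a class of star-shaped data in \cite{KK20}, and by phase fields in \cite{T17,T23}. See \cite{CT25} for a Brakke inequality and \cite{JN22,L24,P25} for consistency and weak-strong uniqueness. To our knowledge, \cite{J25} is the only earlier existence theorem with both constraints.

Rough obstacles cause two difficulties. The first is the $L^2$-estimate of the multiplier. The usual proof \cite{BS97,C96,T23} tests the equation with a vector field that changes the volume. In \cite{J25} this field is made tangent to $\partial O$ by solving a Neumann problem, and this is where the $C^{2,\beta}$ assumption enters. We instead replace the phase field, at each fixed time, by the solution of an auxiliary obstacle problem whose obstacle is the phase field itself. As in the inequality of Lewy and Stampacchia \cite{LS70}, this turns a one-sided differential inequality into a two-sided one. The reaction of the obstacles then drops out of the estimate (Lemma \ref{lem:multiplier}).

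The second difficulty is that the reaction may concentrate at corners, so an $L^2$ bound on the mean curvature is not available on the contact set. We approximate the obstacles from inside in a way that preserves their outward directions. At Lipschitz points this gives a uniform $L^1$ bound on the reaction, which suffices for Allard's compactness theorem.

Besides standard results, we use the diffuse compactness theorem of R\"oger and Sch\"atzle \cite{RS06} for $d=2,3$, and its extension to all dimensions in the recent preprint of Freguglia and Inversi \cite{FI26}. It is stated as Theorem \ref{thm:FI}.

\subsection{Notations and precise setup of phase field}\label{subsec:setup}

We write $P(E;G):=\|\nabla\chi_E\|(G)$ and $P(E):=P(E;\Omega)$. The inner unit normal $\nu$ of $E$ is extended by zero outside the reduced boundary $\partial^*E$. We let $E^\circ$ be the largest open set contained in $E$ up to a null set. Functions on $\Omega$ are identified with their periodic extensions, and $\Psi_\tau$ is a standard mollifier supported in $B_\tau(0)$.

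A set $E$ of finite perimeter is \emph{admissible} if $|O_+\setminus E|=|O_-\cap E|=0$. It is \emph{jammed} if $P(E;G_+)=0$ or $P(E;G_-)=0$. The whole interface of a jammed set lies on one obstacle. It can move to one side only, which the volume constraint forbids, so we regard jammed sets as stationary.

Let $\Sigma$ be the closed set of points of $\partial O$ near which $O$ is not the strict subgraph of a Lipschitz function in any orthonormal coordinates. Thus $\Sigma=\emptyset$ for Lipschitz obstacles with disjoint closures. For $x\in\Omega$, let $\cC(x)$ be the set of $e\in\R^d$ for which there is $\delta>0$ such that
\begin{equation}\label{eq:cone}
y+se'\notin O\qquad\text{for all }y\in B_\delta(x)\setminus O,\ e'\in B_\delta(e),\ s\in(0,\delta).
\end{equation}
This is the cone of outward directions (compare \cite{R79}). It is open and convex, and it is nonempty for $x\notin\Sigma$. It equals $\R^d$ off $\partial O$, and it equals $\{e:e\cdot n>0\}$ where $O$ is $C^1$ with outer normal $n$.

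Let $W(u):=\frac12(1-u^2)^2$, $\sigma:=\frac43$ and $k(u):=\sigma^{-1}\int_{-1}^u(1-s^2)\,ds$. Our approximation has three parameters: a large integer $j$, a width $\tau\in(0,\frac1{3j})$, and $\eps\in(0,1)$. Set
\[
\rho:=\dist(\cdot,\Omega\setminus O),\quad A_j:=\{\rho\geq4/j\},\quad\rho_j:=\dist(\cdot,A_j),\quad f:=(2d+1)j\;\Psi_\tau*\chi_{\{\rho_j<1/j+2\tau\}},
\]
with $f=0$ if $A_j=\emptyset$. We solve
\begin{equation}\label{eq:AC}
\eps\phi_t=\eps\Delta\phi-\frac{W'(\phi)}{\eps}+g\,(1-\phi^2)\quad\text{in }\Omega\times(0,\infty),\qquad\phi(\cdot,0)=\tanh(r_0^j/\eps),
\end{equation}
where $r_0^j$ is defined in Subsection \ref{subsec:data} and
\[
g:=\lambda^\eps(t)+(\chi_{O_+}-\chi_{O_-})f,\qquad\lambda^\eps(t):=j\int_\Omega\big(\psi(x,0)-\psi(x,t)\big)\,dx,\qquad\psi:=k(\phi).
\]
The factor $1-\phi^2$ goes back to \cite{G97}, the penalization of the volume to \cite{MSS16,KK20,T23}, and the forcing inside the obstacles to \cite{T21}. These were first combined in \cite{J25}. Unlike there, our multiplier acts on all of $\Omega$, and our obstacle forcing grows with $j$ so as to dominate it.

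\subsection{Basic definitions and main results}

We refer to \cite{S83} for varifolds. A Radon measure $\omega$ is \emph{integral} in an open set if it equals $\theta\mathcal H^{d-1}\lfloor_\Gamma$ there, with $\Gamma$ countably $(d-1)$-rectifiable and $\theta$ a positive integer-valued function. With $\Pi$ the projection onto the approximate tangent space, we write
\[
S_\omega:=\Pi\,\omega,\qquad\delta\omega(X):=\int\Pi:\nabla X\,d\omega.
\]
If $\delta\omega(X)=-\int h\cdot X\,d\omega$ for all test fields $X$, then $h$ is the generalized mean curvature vector.

Let $d\mu=d\mu_t\,dt$. Following \cite{MR08}, the family $(\mu_t)$ is an \emph{$L^2$-flow} in $U\times(0,T)$ with velocity $v\in L^2(\mu;\R^d)$ if $\mu_t$ is integral in $U$ with $h\in L^2(\mu_t)$ for a.e.\ $t$, if $\Pi v=0$ $\mu$-a.e., and if
\begin{equation}\label{eq:L2flow}
\Big|\int(\eta_t+\nabla\eta\cdot v)\,d\mu\Big|\leq C_T\|\eta\|_\infty\qquad\text{for all }\eta\in C^1_c(U\times(0,T)).
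\end{equation}

For a cylinder $Q=U\times(t_1,t_2)$, put $\partial_pQ:=(\overline U\times\{t_1\})\cup(\partial U\times[t_1,t_2])$. We call $w\in C(\overline Q)$ a \emph{barrier with forcing $\ell(t)$} if, for some $\delta>0$,
\[
w_t,\nabla^2w\in L^2_{loc},\qquad|\nabla w|=1,\qquad w_t\leq\Delta w+\ell\qquad\text{a.e.\ in }Q\cap\{|w|<\delta\}.
\]
The model is the signed distance function of a set moving with $V<\ell-H$.

\begin{defn}\label{def:weak}
A \emph{weak solution} starting from an admissible set $U_0$ consists of a time $T_*\in[0,\infty]$, a measurable family $(\mu_t)_{t\geq0}$ of Radon measures on $\Omega$, admissible sets $(E(t))_{t\geq0}$, a field $v\in L^2(\mu;\R^d)$ and a function $\lambda$ on $(0,T_*)$, with the following properties.
\begin{itemize}
\item[(A)]
\begin{itemize}
\item[(A.i)] $\mu_0=\|\nabla\chi_{U_0}\|$, and $\mu_t$ is integral in $\Omega\setminus\Sigma$ for a.e.\ $t$.
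\item[(A.ii)] For $s=0$, and for all but countably many $s>0$,
\[
\mu_t(\Omega)+\int_{\Omega\times(s,t)}|v|^2\,d\mu\leq\mu_s(\Omega)\qquad\text{for all }t\geq s.
\]
\end{itemize}
\item[(B)]
\begin{itemize}
\item[(B.i)] The function $\chi(x,t):=\chi_{E(t)}(x)$ lies in $C^{0,1/2}([0,\infty);L^1(\Omega))\cap BV_{loc}(\Omega\times[0,\infty))$. Moreover, $E(0)=U_0$ and $|E(t)|=|U_0|$ for all $t$.
\item[(B.ii)] $\|\nabla\chi_{E(t)}\|\leq\mu_t$ and $\supp\mu_t\cap O=\emptyset$ for all $t$.
\item[(B.iii)] $T_*$ is the first time at which $E(t)$ is jammed, and $T_*=\infty$ if there is none. For $t\geq T_*$ we have $E(t)=E(T_*)$, $\mu_t=\|\nabla\chi_{E(T_*)}\|$ and $v=0$.
\end{itemize}
\item[(C)] $\lambda\in L^2(0,T)$ for every $T<T_*$.
\item[(D)]
\begin{itemize}
\item[(D.i)] (Velocity) Inequality \eqref{eq:L2flow} holds with $U=\Omega$ for every $T<T_*$, and $\partial_t\chi+v\cdot\nabla\chi=0$ in $\Omega\times(0,T_*)$. Up to $\mu$-null sets, $\Pi v=0$ in $\Omega\setminus\Sigma$ and $v=0$ on $\partial O\setminus\Sigma$.
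\item[(D.ii)] (Motion law) For a.e.\ $t<T_*$, the first variation $\delta\mu_t$ is a Radon measure in $\Omega\setminus\Sigma$, and
\[
R_t(X):=\delta\mu_t(X)+\int v\cdot X\,d\mu_t+\lambda(t)\int\nu\cdot X\,d\|\nabla\chi_{E(t)}\|\geq0
\]
for all $X\in C_c^1(\Omega\setminus\Sigma;\R^d)$ such that $X(x)\in\overline{\cC(x)}$ for every $x\notin\Sigma$.
\end{itemize}
\item[(E)] (Comparison) There are relatively open sets $Z_\pm\subset\Omega\times[0,T_*)$, with time slices $Z_\pm(t)$, such that:
\begin{itemize}
\item[(E.i)] $O_+\subset Z_+(t)\subset E(t)^\circ$, $O_-\subset Z_-(t)\subset(\Omega\setminus E(t))^\circ$ and $\mu_t(Z_\pm(t))=0$ for $t<T_*$. If $T_*>0$, then $Z_+(0)=U_0^\circ$ and $Z_-(0)=(\Omega\setminus U_0)^\circ$.
\item[(E.ii)] Let $Q=U\times(t_1,t_2)$, with $U\subset G_\pm$ open and $0\leq t_1<t_2<T_*$, and let $w$ be a barrier with forcing $\pm\lambda$. If $\partial_pQ\cap\{w\geq0\}\subset Z_\pm$, then $Q\cap\{w\geq0\}\subset Z_\pm$.
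\end{itemize}
\end{itemize}
\end{defn}

Property (E) expresses the two inequalities in \eqref{eq:flow} in the manner of \cite{BS98}. It makes sense at every point of every obstacle.

\begin{theorem}\label{thm:main}
Let $d\geq2$, let $O_+,O_-\subset\Omega$ be any disjoint open sets, and let $U_0$ be any admissible set. Then there is a weak solution starting from $U_0$ with the following additional properties.
\begin{itemize}
\item[(i)] If $U_0$ is not jammed, there are solutions $\phi^j$ of \eqref{eq:AC} with $\tau_j,\eps_j\to0$ such that the following holds along a subsequence. For every $t<T_*$, we have $\phi^j(\cdot,t)\to2\chi_{E(t)}-1$ in $L^1(\Omega)$, and the energy measures defined in \eqref{eq:densities} converge to $\mu_t$. For every $T<T_*$, the multipliers converge weakly to $\lambda$ in $L^2(0,T)$.
\item[(ii)] Suppose that no admissible set $E$ with $|E|=|U_0|$ and $P(E)\leq P(U_0)$ is jammed. Then $T_*=\infty$ and $\lambda\in L^\infty(0,\infty)+L^2(0,\infty)$. This is the case if $|\partial O|=0$, $D$ is connected and $0<|U_0\cap D|<|D|$.
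\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:law}
Consider any weak solution and any $T<T_*$.
\begin{itemize}
\item[(i)] $(\mu_t)$ is an $L^2$-flow in $D\times(0,T)$ with $v=h-\frac\lambda\theta\nu$, where $\theta$ is the multiplicity of $\mu_t$.
\item[(ii)] If $O$ is of class $C^{1,1}$ with outer normal $n$, then $(\mu_t)$ is an $L^2$-flow in all of $\Omega\times(0,T)$, and
\[
v=h-\frac\lambda\theta\nu+\varrho\,n,\qquad0\leq\varrho\leq(C+|\lambda|)\chi_{\partial O},\qquad\varrho\,v=0,
\]
where $C$ depends only on $O$.
\end{itemize}
\end{corollary}

For Lipschitz obstacles with disjoint closures, $\mu_t$ is integral on the whole torus. For general obstacles we do not know whether it is integral on $\Sigma$. We can, however, make the mass of everything other than the reduced boundary as small as we wish.

\begin{corollary}\label{cor:defect}
In the setting of Theorem \ref{thm:main}, for every $\kappa>0$ there is a weak solution with $\mu_t(\Omega)\leq P(E(t))+\kappa$ for all $t\geq0$.
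\end{corollary}

We call a family $(U_t)_{t\in[0,T]}$ of open sets of class $C^{1,1}$ \emph{regular} if its signed distance function $\sd$, positive in $U_t$, is Lipschitz in $(x,t)$ and has $\nabla^2\sd$ bounded on $\{|\sd|<s_0\}$ for some $s_0>0$. A \emph{strong solution} is a regular family of admissible sets, with $\partial U_t\cap D\neq\emptyset$ for all $t$, that satisfies \eqref{eq:flow} almost everywhere with a multiplier $\lambda^*\in L^\infty(0,T)$. Nothing is assumed about the contact set, and $V$ may be discontinuous.

\begin{theorem}\label{thm:unique}
Let $O_+$ and $O_-$ be of class $C^1$, and let $(U_t)_{t\in[0,T]}$ be a strong solution. Then every weak solution starting from $U_0$ satisfies $T_*>T$, $\lambda=\lambda^*$ a.e.\ in $(0,T)$, and
\[
|E(t)\triangle U_t|=0,\qquad\mu_t=\mathcal H^{d-1}\lfloor_{\partial U_t}\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

The restriction $T<T_*$ in (C) cannot be removed.

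\begin{proposition}\label{prop:example}
For every $d\geq2$ there are smooth open sets $O_+$ and $U_0$ with $\overline{O_+}\subset U_0$ such that, with $O_-=\emptyset$, every weak solution has $0<T_*<\infty$ and $\lambda\notin L^2(0,T_*)$.
\end{proposition}

\begin{remark}
The proof of \cite[Proposition 5]{J25} solves a Neumann problem in $D$ whose right-hand side has mean zero over the whole of $D$. It thus implicitly takes $D$ to be connected. In that case the data of \cite{J25} fall under Theorem \ref{thm:main}(ii). Theorem \ref{thm:main} and Corollary \ref{cor:law} then recover the existence result of \cite{J25}, with a different phase field and with \eqref{eq:L2flow} understood on bounded time intervals as in \cite{MR08}. In Proposition \ref{prop:example}, $D$ has two components.
\end{remark}

\section{Settings}\label{sec:settings}

If $U_0$ is jammed, the stationary family is a weak solution with $T_*=0$. In the construction we therefore assume that $U_0$ is not jammed. In particular $0<|U_0|<1$ and $O\neq\Omega$. We put $M:=P(U_0)+1$.

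\subsection{Obstacles and well-prepared initial data}\label{subsec:data}

By construction, $0\leq f\leq(2d+1)j$ and
\begin{equation}\label{eq:f}
f=(2d+1)j\ \text{ on }\{\rho_j\leq1/j+\tau\},\qquad\supp f\subset\{\rho_j\leq1/j+3\tau\}\subset\{\rho\geq2/j\}.
\end{equation}
The function $f$ is also nonincreasing in the outward directions of $O$.

\begin{lemma}\label{lem:monotone}
Let $x\in\Omega$ and $e\in\cC(x)$. There is $\delta>0$ such that, for all large $j$ and all $\tau$,
\[
e'\cdot\nabla f\leq0\quad\text{in }B_{\delta/4}(x)\qquad\text{for every }e'\in B_\delta(e).
\]
\end{lemma}

\begin{proof}
If $x\notin\partial O$, then $\nabla f=0$ in a fixed neighborhood of $x$ for large $j$. Let $x\in\partial O$, take $\delta$ from \eqref{eq:cone}, and let $e'\in B_\delta(e)$, $s\in(0,\delta)$. For $y\in B_{\delta/2}(x)$, a nearest point of $\Omega\setminus O$ lies in $B_\delta(x)$. Translating that point by $se'$ gives $\rho(y+se')\leq\rho(y)$.

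Let $j\geq12/\delta$ and $z\in B_{\delta/3}(x)$, and suppose that $\rho_j(z+se')<1/j+2\tau$. Then $y+se'\in A_j$ for some $y$ with $|y-z|<1/j+2\tau$. This $y$ lies in $B_{\delta/2}(x)$, so $y\in A_j$ and $\rho_j(z)<1/j+2\tau$. After convolution, $f(z+se')\leq f(z)$ for $z\in B_{\delta/4}(x)$.
\end{proof}

Let $u_j:=\Psi_{1/j}*\chi_{U_0}$ and $\kappa_j:=\|u_j-\chi_{U_0}\|_{L^1}^{1/2}\to0$. By the coarea formula and Sard's theorem, $u_j$ has a regular value $s_j\in(\kappa_j,1-\kappa_j)$ for which $U_0^j:=\{u_j>s_j\}$ satisfies
\[
P(U_0^j)\leq\frac{P(U_0)}{1-2\kappa_j},\qquad|U_0^j\triangle U_0|\leq\kappa_j.
\]
Hence $\|\nabla\chi_{U_0^j}\|\to\|\nabla\chi_{U_0}\|$ as measures. Let $r_0^j$ be the signed distance function of $U_0^j$, positive inside. Then
\begin{equation}\label{eq:r0}
r_0^j(x)\geq s-1/j\qquad\text{if }B_s(x)\subset U_0^\circ\text{ and }s>1/j,
\end{equation}
and the symmetric bound holds for the complement. For fixed $j$ the set $U_0^j$ is smooth, so $\phi(\cdot,0)$ is the usual Modica-Mortola recovery sequence. As $\eps\to0$, we have $\psi(\cdot,0)\to\chi_{U_0^j}$ in $L^1$, and the energy measures converge to $\|\nabla\chi_{U_0^j}\|$.

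The nonlinearity in \eqref{eq:AC} is locally Lipschitz on $C(\Omega)$, and the constants $\pm1$ solve the equation for any $g$. By semilinear theory and the maximum principle, \eqref{eq:AC} has a unique global solution with $|\phi|<1$. It is smooth for $t>0$, and continuous up to $t=0$ with values in $C(\Omega)\cap H^1(\Omega)$. In particular,
\[
0<\psi<1,\qquad|\lambda^\eps|\leq j,\qquad|g|\leq(2d+2)j.
\]
The setting is symmetric under changing the signs of $\phi$ and $\lambda^\eps$, exchanging $O_+$ and $O_-$, and passing to complements. We often prove only one of two symmetric statements.

\subsection{Energy dissipation and first variation}

For a function $u$ on $\Omega$, define the following densities, which we identify with measures:
\begin{equation}\label{eq:densities}
\begin{gathered}
\mu[u]:=\frac1\sigma\Big(\frac{\eps|\nabla u|^2}2+\frac{W(u)}\eps\Big),\qquad\xi[u]:=\frac1\sigma\Big(\frac{\eps|\nabla u|^2}2-\frac{W(u)}\eps\Big),\\
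S[u]:=\mu[u]\,I-\frac\eps\sigma\nabla u\otimes\nabla u.
\end{gathered}
\end{equation}
For bounded $u\in H^2(\Omega)$ and $X\in C^1(\Omega;\R^d)$, integration by parts gives
\begin{equation}\label{eq:stress}
\int_\Omega S[u]:\nabla X\,dx=\frac1\sigma\int_\Omega\Big(\eps\Delta u-\frac{W'(u)}\eps\Big)\nabla u\cdot X\,dx.
\end{equation}
For $u=\phi(\cdot,t)$ we write $\mu^\eps_t,\xi^\eps_t,S^\eps_t$. We also set
\[
a(t)^2:=\frac\eps\sigma\int_\Omega\phi_t^2\,dx,\qquad m:=-\frac\eps\sigma\phi_t\nabla\phi,\qquad p:=|\psi-\chi_{O_+}|\,f,\qquad R^\eps:=-|\psi-\chi_{O_+}|\,\nabla f.
\]
Here $p$ is the penalty for entering the obstacles and $R^\eps$ is their reaction. The inequalities of Young and Cauchy-Schwarz give
\begin{equation}\label{eq:CS}
|\nabla\psi|\leq\mu^\eps_t,\qquad\int_\Omega|m|\,dx\leq a\sqrt{2\mu_t^\eps(\Omega)},\qquad\int_\Omega|\eta\psi_t|\,dx\leq a\sqrt2\,\|\eta\|_{L^2(\mu^\eps_t)}.
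\end{equation}

\begin{proposition}\label{prop:identities}
The energy $\cE(t):=\mu_t^\eps(\Omega)+\int_\Omega p\,dx+\frac1{2j}\lambda^\eps(t)^2$ satisfies
\begin{equation}\label{eq:energy}
\cE(t)+\int_s^ta^2=\cE(s)\qquad\text{for }0\leq s\leq t.
\end{equation}
For $t>0$ and $X\in C^1(\Omega;\R^d)$, we have
\begin{gather}
\partial_t(\mu_t^\eps+p)+\dv m=-\frac\eps\sigma\phi_t^2+\lambda^\eps\psi_t,\label{eq:local}\\
\int_\Omega\Big((S_t^\eps+pI):\nabla X+m\cdot X-\lambda^\eps\psi\dv X\Big)dx=\int_\Omega R^\eps\cdot X\,dx.\label{eq:variation}
\end{gather}
\end{proposition}

\begin{proof}
Since $f$ has compact support in $O$, the function $p$ is smooth for $t>0$, and
\[
p_t=-(g-\lambda^\eps)\psi_t,\qquad\nabla p+R^\eps=-(g-\lambda^\eps)\nabla\psi.
\]
Multiplying \eqref{eq:AC} by $\phi_t/\sigma$ gives \eqref{eq:local}. Integrating this and using $(\lambda^\eps)'=-j\int\psi_t\,dx$ gives \eqref{eq:energy}. By \eqref{eq:stress} and \eqref{eq:AC}, we have $\int S_t^\eps:\nabla X=-\int(m+g\nabla\psi)\cdot X$, which yields \eqref{eq:variation}.
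\end{proof}

\begin{lemma}\label{lem:reaction}
Let $K\subset\Omega\setminus\Sigma$ be compact.
\begin{itemize}
\item[(i)] If $X$ is continuous and $X(x)\in\cC(x)$ on $K$, then $R^\eps\cdot X\geq0$ on $K$ for all large $j$ and all $\tau,\eps,t$.
\item[(ii)] There are $j_K$ and $C_K$, independent of the parameters, with the following property. If $j\geq j_K$, $\cE(0)\leq M$, $t>0$ and $X\in C^1$ is supported in $K$, then
\[
\Big|\int_\Omega(S_t^\eps+pI):\nabla X\,dx\Big|\leq C_K\big(1+a(t)+|\lambda^\eps(t)|\big)\|X\|_\infty.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{lem:monotone} and a finite covering of $K$. For (ii), let $x\in K$, $e\in\cC(x)$, and take $\delta$ from Lemma \ref{lem:monotone}. For large $j$ we have $e'\cdot R^\eps\geq0$ in $B_{\delta/4}(x)$ for all $e'\in B_\delta(e)$, and hence $e\cdot R^\eps\geq\delta|R^\eps|$ there. Use \eqref{eq:variation} with the field $\varphi e$, where $\varphi\geq0$ is a cut-off function supported in this ball. A finite covering then gives
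\[
\int_K|R^\eps|\,dx\leq C(1+a+|\lambda^\eps|).
\]
Insert this in \eqref{eq:variation} for a general $X$, write $-\int\psi\dv X=\int\nabla\psi\cdot X$, and apply \eqref{eq:CS}.
\end{proof}

\section{Barrier functions for obstacles}\label{sec:barriers}

Put $r:=\eps\tanh^{-1}\phi$. As in \cite{ESS92,T21}, we build subsolutions from truncated distance functions. For $\gamma>0$, fix a concave nondecreasing function $\zeta_\gamma\in C^2((-\gamma,\infty))$ that equals $s$ for $|s|\leq\gamma/2$, is constant for $s\geq\gamma$, and equals $\log(s+\gamma)$ plus a constant near $s=-\gamma$. Extend it by $-\infty$ for $s\leq-\gamma$. Note that $\zeta_\gamma\leq\gamma$.

\begin{lemma}\label{lem:barrier}
For $\gamma,\kappa>0$ there is a constant $C_{\gamma,\kappa}$ with the following property. Let $Q=U\times(t_1,t_2)$, and suppose that $g\geq\ell(t)$ in $Q$, where $\eps(\|\ell\|_\infty+C_{\gamma,\kappa})\leq1$. Let $b$ be a barrier with forcing $\ell-\kappa$, for some $\delta>\gamma$. If $r\geq\zeta_\gamma(b)$ on $\partial_pQ$, then $r\geq\zeta_\gamma(b)$ in $\overline Q$.
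\end{lemma}

\begin{proof}
Write $\zeta=\zeta_\gamma$. We have $\zeta''=0$ on the compact interval $\{\zeta'=1\}$, and $|\zeta''|=\zeta'^2\to\infty$ near $-\gamma$. Hence there is $C_{\gamma,\kappa}\geq2/\gamma$ such that
\[
|\zeta''|\leq\kappa\zeta'+C_{\gamma,\kappa}|\zeta'^2-1|\qquad\text{on }(-\gamma,\infty).
\]
Since $\eps<1$, the function $\tanh(\zeta/\eps)$ is $C^2$ on $\R$, and it is constant on each side of $(-\gamma,\gamma)$. So $\underline\phi:=\tanh(\zeta(b)/\eps)$ has $\underline\phi_t,\nabla^2\underline\phi\in L^2_{loc}(Q)$. The expression
\[
\eps\underline\phi_t-\eps\Delta\underline\phi+\frac{W'(\underline\phi)}\eps-\ell(1-\underline\phi^2)
\]
vanishes a.e.\ on $\{b\leq-\gamma\}$. On $\{b>-\gamma\}$ it equals $1-\underline\phi^2$ times
\[
\zeta'(b)(b_t-\Delta b)-\zeta''(b)+\frac{2\underline\phi}\eps\big(\zeta'(b)^2-1\big)-\ell,
\]
where the first two terms are read as zero if $b\geq\gamma$. Where $\zeta'\neq1$, we have $|\zeta|\geq\gamma/2\geq\eps$, and $\zeta$ and $\zeta'^2-1$ have opposite signs. The last display is therefore at most
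\[
(\zeta'-1)\ell-\kappa\zeta'+|\zeta''|-\frac1\eps|\zeta'^2-1|\leq\Big(\|\ell\|_\infty+C_{\gamma,\kappa}-\frac1\eps\Big)|\zeta'^2-1|\leq0.
\]
Since $g\geq\ell$, the difference $z:=\underline\phi-\phi$ satisfies $z_t-\Delta z\leq C|z|$ a.e.\ in $Q$ for some $C$, and $z\leq0$ on $\partial_pQ$. Testing with $(e^{-Ct}z-c)_+$ for arbitrary $c>0$ gives $z\leq0$.
\end{proof}

\begin{proposition}\label{prop:penalty}
For each fixed large $j$,
\[
\lim_{\tau\to0}\ \limsup_{\eps\to0}\ \sup_{t\geq0}\int_\Omega p\,dx=0.
\]
\end{proposition}

\begin{proof}
Let $y\in A_j\cap O_+$, $U:=B_{1/j+\tau}(y)$ and $b:=1/j-|x-y|$. By \eqref{eq:f}, $g\geq2dj$ in $U$. Where $|b|<\frac1{3j}$, we have $-\Delta b\leq\frac32(d-1)j\leq2dj-1$. Moreover, $\zeta_\tau(b)=-\infty$ on $\partial U$, and $r_0^j\geq1/j>\tau$ in $\overline U$ by \eqref{eq:r0}. For small $\eps$, Lemma \ref{lem:barrier} gives $r\geq\zeta_\tau(b)$ in $U$ at all times.

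The symmetric bound holds in $O_-$. Thus $\sup_tp(x,t)\to0$ as $\eps\to0$ at every $x$ with $\rho_j(x)<1/j$. It follows that
\[
\limsup_{\eps\to0}\ \sup_{t\geq0}\int_\Omega p\,dx\leq(2d+1)j\,\big|\{1/j\leq\rho_j\leq1/j+3\tau\}\big|.
\]
The set $\{\rho_j=1/j\}$ is null, because $|\nabla\rho_j|=1$ a.e.\ outside $A_j$. So the right-hand side tends to zero with $\tau$.
\end{proof}

\section{Discrepancy estimate and choice of parameters}\label{sec:parameters}

The next statement is \cite[Theorems 1.2 and 1.3]{FI26}; for $d=2,3$ it is due to \cite{RS06}.

\begin{theorem}[\cite{RS06,FI26}]\label{thm:FI}
Let $d\geq2$, $\eps_n\to0$ and $u_n\in H^2(\Omega)$, and form \eqref{eq:densities} with $\eps=\eps_n$. Suppose that
\[
\sup_n\int_\Omega\Big(\mu[u_n]+\frac1{\eps_n}\Big(\eps_n\Delta u_n-\frac{W'(u_n)}{\eps_n}\Big)^2\Big)dx<\infty.
\]
Then $\xi[u_n]\to0$ in $L^1(\Omega)$. Moreover, every subsequential limit of the varifolds with weight $\sigma^{-1}\eps_n|\nabla u_n|^2dx$ and planes $(\nabla u_n)^\perp$ is integral.
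\end{theorem}

The cited results are local, so they apply on the torus. Their potential differs from ours by a constant factor, which is absorbed by rescaling $\eps$. Since
\[
S[u]=\frac\eps\sigma\big(|\nabla u|^2I-\nabla u\otimes\nabla u\big)-\xi[u]I,
\]
the theorem shows that a subsequence of $S[u_n]$ converges to $S_\omega$ for some integral measure $\omega$.

Let $\|\cdot\|_*$ be the norm dual to the $C^1(\Omega)$ norm. It metrizes weak convergence on bounded sets of measures.

\begin{proposition}\label{prop:choice}
For every large $j$ there are $\tau_j\in(0,\frac1{3j})$ and $\eps_j\leq j^{-3}$ for which the solution of \eqref{eq:AC} has the following properties.
\begin{itemize}
\item[(i)] $\cE(0)\leq M$, and
\[
\|\psi(\cdot,0)-\chi_{U_0^j}\|_{L^1}+\big\|\mu_0^\eps-\|\nabla\chi_{U_0^j}\|\big\|_*+\sup_{t\geq0}\int_\Omega p\,dx\leq\frac1j.
\]
\item[(ii)] For every $t>0$ with $a(t)\leq j$, there is an integral measure $\omega$ on $\Omega$ such that
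\[
\|\xi_t^\eps\|_{L^1}+\|S_t^\eps-S_\omega\|_*\leq\frac1j,\qquad|\delta\omega(X)|\leq C_K\big(2+a(t)+|\lambda^\eps(t)|\big)\|X\|_\infty.
\]
The second inequality holds for every compact $K\subset\Omega\setminus\Sigma$ with $j_K\leq j$ and every $X\in C^1$ supported in $K$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $j$. By Proposition \ref{prop:penalty} and Subsection \ref{subsec:data}, there is a sequence of pairs $(\tau^{(n)},\eps^{(n)})\to(0,0)$ along which the sum in (i) tends to zero. So (i) holds for large $n$.

Suppose that (ii) fails for infinitely many $n$, at times $t_n$. By \eqref{eq:AC} and \eqref{eq:energy}, at these times
\[
\frac1\eps\int_\Omega\Big(\eps\Delta\phi-\frac{W'(\phi)}\eps\Big)^2dx\leq2\sigma j^2+4\sigma M(2d+2)^2j^2.
\]
This bound does not depend on $n$. By Theorem \ref{thm:FI}, along a subsequence the discrepancies tend to zero in $L^1$, and the stress tensors converge to $S_\omega$ with $\omega$ integral. We may also assume that $a(t_n)+|\lambda^\eps(t_n)|$ has a limit $c$.

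Since $p\to0$ in $L^1$, Lemma \ref{lem:reaction}(ii) gives $|\delta\omega(X)|\leq C_K(1+c)\|X\|_\infty$ for all the relevant $K$ and $X$. So (ii) holds at $t_n$ with this $\omega$ for large $n$ in the subsequence, a contradiction.
\end{proof}

From now on these parameters are fixed, and a superscript $j$ marks the corresponding quantities. We have $\cE^j(0)\to P(U_0)$. By \eqref{eq:energy},
\begin{equation}\label{eq:bounds}
\mu^j_t(\Omega)\leq M,\qquad\int_0^\infty(a^j)^2dt\leq M,\qquad|\lambda^j|\leq\sqrt{2Mj}.
\end{equation}
The set $\{a^j>j\}$ has measure at most $M/j^2$, and $|\xi^j_t|\leq\mu^j_t$. Therefore
\begin{equation}\label{eq:xi}
\int_0^T\|\xi_t^j\|_{L^1}\,dt\leq\frac Tj+\frac{M^2}{j^2}\to0\qquad\text{for every }T>0.
\end{equation}

\section{An $L^2$-estimate of the multiplier}\label{sec:multiplier}

The following lemma assumes only a differential inequality. It puts no condition on the open set $G$.

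\begin{lemma}\label{lem:multiplier}
Let $G\subset\Omega$ be open, and let $\cK$ be a family of sets that is compact in $L^1$, with $P(E;G)>0$ for all $E\in\cK$. There are $\delta,C>0$, depending only on $G$, $\cK$ and $M$, with the following property. Let $\eps>0$, $\lambda\in\R$, $z\in L^2(\Omega)$ and $\phi\in C^2(\Omega;(-1,1))$. Suppose that $\int\mu[\phi]\,dx\leq M$, that $\|k(\phi)-\chi_E\|_{L^1}\leq\delta$ for some $E\in\cK$, and that
\[
L\phi:=-\eps\Delta\phi+\frac{W'(\phi)}\eps-\lambda\sigma k'(\phi)\geq-\eps|z|\qquad\text{in }G.
\]
Then $\lambda\leq C\big(1+(\int_\Omega\eps z^2dx)^{1/2}\big)$.
\end{lemma}

\begin{proof}
By compactness, there are $X_1,\dots,X_N\in C_c^1(G;\R^d)$ such that every $E\in\cK$ satisfies $\int_E\dv X_i\,dx>2$ for some $i$. Choose $\delta$ with $2\delta\max_i\|\dv X_i\|_\infty\leq1$. We may assume that $\lambda\geq M/\delta$.

Redefine $W$ and $k$ as zero on $(-\infty,-1]$. Both remain $C^{1,1}$ on $(-\infty,1]$. Let $u$ minimize
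\[
\int_\Omega\big(\mu[u]-\lambda k(u)\big)\,dx\qquad\text{among }u\in H^1(\Omega)\text{ with }u\leq\phi.
\]
Truncation from below at $-1$ does not increase the functional. So the direct method gives a minimizer with $-1\leq u\leq\phi$. Comparison with $\phi$ yields
\[
\int_\Omega\mu[u]\,dx+\lambda\|k(\phi)-k(u)\|_{L^1}\leq M.
\]
Thus $\|k(u)-\chi_E\|_{L^1}\leq2\delta$, and one of the fields $X=X_i$ satisfies $\int k(u)\dv X\,dx\geq1$.

The function $u$ solves an obstacle problem for the Laplacian with bounded right-hand side and a $C^2$ obstacle. By \cite[Chapter IV]{KS80}, $u\in W^{2,q}(\Omega)$ for all $q<\infty$. Minimality gives $Lu\leq0$ a.e., and $Lu=0$ on $\{u<\phi\}$. Almost everywhere on $\{u=\phi\}$, we have $\nabla u=\nabla\phi$ and $Lu=L\phi$. On the part of this set that lies in $G$, it follows that $-\eps|z|\leq Lu\leq0$. Consequently,
\[
|Lu|\,|\nabla u|\leq\eps|z|\,|\nabla\phi|\qquad\text{a.e.\ in }G.
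\]
We now apply \eqref{eq:stress} to $u$:
\[
\lambda\leq\lambda\int_\Omega k(u)\dv X\,dx=\int_\Omega S[u]:\nabla X\,dx+\frac1\sigma\int_\Omega Lu\,\nabla u\cdot X\,dx\leq CM+C\int_\Omega\eps|z||\nabla\phi|\,dx.
\]
The Cauchy-Schwarz inequality completes the proof.
\end{proof}

By \eqref{eq:CS} and \eqref{eq:bounds}, the functions $\psi^j(\cdot,t)$ are bounded in $BV(\Omega)$, and
\[
\int_s^t\int_\Omega|\psi^j_t|\leq\sqrt2M\sqrt{t-s}.
\]
Also $\int W(\phi^j)\,dx\leq\sigma M\eps_j$. The Arzel\`a-Ascoli theorem gives a subsequence and sets $E(t)$ such that
\begin{equation}\label{eq:phase}
\psi^j(\cdot,t)\to\chi_{E(t)}\quad\text{in }L^1(\Omega),\text{ locally uniformly in }t\geq0.
\end{equation}
Hence also $\phi^j(\cdot,t)\to2\chi_{E(t)}-1$ in $L^1$. We have $P(E(t))\leq P(U_0)$ by \eqref{eq:energy}, and $E(t)$ is admissible by \eqref{eq:f} and Proposition \ref{prop:choice}(i). The error in the volume is $|\lambda^j|/j\leq\sqrt{2M/j}$. Thus (B.i) holds.

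Being jammed is a closed condition under $L^1$ convergence. We can therefore let $T_*\in(0,\infty]$ be the first time at which $E(t)$ is jammed.

\begin{proposition}\label{prop:L2}
For every $T<T_*$ there is $C_T$ such that, for all large $j$,
\begin{equation}\label{eq:lambda}
|\lambda^j(t)|\leq C_T\big(1+a^j(t)\big)\qquad\text{for }0<t\leq T.
\end{equation}
Under the hypothesis of Theorem \ref{thm:main}(ii), $T_*=\infty$ and $C_T$ is independent of $T$.
\end{proposition}

\begin{proof}
The family $\cK:=\{E(t):0\leq t\leq T\}$ is compact and contains no jammed set. In $G_+$ we have $g^j\geq\lambda^j$, so \eqref{eq:AC} gives $L\phi^j\geq-\eps_j|\phi^j_t|$ there, with $\lambda=\lambda^j(t)$. Lemma \ref{lem:multiplier} and \eqref{eq:phase} give the upper bound for $\lambda^j$. The lower bound follows by symmetry, using $G_-$.

Under the hypothesis of Theorem \ref{thm:main}(ii), we let $\cK$ be the compact family of all admissible sets with volume $|U_0|$ and perimeter at most $P(U_0)$. It contains every $E(t)$ and does not depend on $T$.
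\end{proof}

By \eqref{eq:bounds} and \eqref{eq:lambda}, we may pass to a subsequence such that $\lambda^j\rightharpoonup\lambda$ in $L^2(0,T)$ for every $T<T_*$, and $\lambda^j(t)^2/j\to0$ for a.e.\ $t<T_*$. The primitives $\int_0^t\lambda^j$ then converge uniformly on each $[0,T]$ with $T<T_*$.

\section{Rectifiability and integrality of $\mu_t$}\label{sec:integrality}

\subsection{Convergence of the measures}

Let $T<T_*$. By \eqref{eq:CS}, \eqref{eq:bounds} and \eqref{eq:lambda}, both $m^j$ and the right-hand side of \eqref{eq:local} are bounded in $L^1(\Omega\times(0,T))$. So for $\eta\in C^1(\Omega)$, the functions $t\mapsto\int\eta\,(\mu^j_t+p^j)\,dx$ have uniformly bounded variation on $[0,T]$. Helly's theorem, a diagonal argument and Proposition \ref{prop:choice}(i) give a subsequence such that
\[
\mu_t^j\to\mu_t\quad\text{as Radon measures for every }t\in[0,T_*).
\]
The function $t\mapsto\mu_t(\Omega)$ has locally bounded variation. We also have $\mu_0=\|\nabla\chi_{U_0}\|$, and $\|\nabla\chi_{E(t)}\|\leq\mu_t$ by \eqref{eq:CS}.

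For an open interval $J\subset(0,T_*)$ and $X\in C_c(\Omega\times J;\R^d)$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:m}
\Big|\iint m^j\cdot X\Big|^2\leq\int_J(a^j)^2dt\ \iint X\cdot(\mu^j_tI-S^j_t)X.
\end{equation}
The matrix $\mu_t^jI-S_t^j$ is nonnegative with trace $\mu^j_t+\xi^j_t$. By \eqref{eq:xi} and the Riesz representation theorem, a further subsequence satisfies
\begin{equation}\label{eq:v}
m^j\to v\mu\quad\text{as measures},\qquad\int_{\Omega\times J}|v|^2d\mu\leq\liminf_{j\to\infty}\int_J(a^j)^2dt\quad\text{for every }J.
\end{equation}

\subsection{Integrality up to the obstacles}

\begin{proposition}\label{prop:integral}
For a.e.\ $t<T_*$, the measure $\mu_t$ is integral in $\Omega\setminus\Sigma$, and $\delta\mu_t$ is a Radon measure there. Moreover, $S^j_t\,dt\to S_{\mu_t}dt$ as measures in $(\Omega\setminus\Sigma)\times(0,T_*)$.
\end{proposition}

\begin{proof}
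By Fatou's lemma, $\liminf_ja^j(t)<\infty$ for a.e.\ $t$. Fix such a $t<T_*$, and take any subsequence along which $a^j(t)$ is bounded. By \eqref{eq:lambda}, $\lambda^j(t)$ is bounded as well. Let $\omega^j$ be the integral measures from Proposition \ref{prop:choice}(ii). Since
\[
\tr S_t^j=(d-1)\mu_t^j-\xi_t^j,\qquad\tr S_{\omega^j}=(d-1)\omega^j,
\]
they have bounded mass and converge to $\mu_t$. Their first variations are locally uniformly bounded in $\Omega\setminus\Sigma$.

Allard's compactness theorem \cite[Theorem 6.4]{A72} says that, under these bounds, the associated varifolds subconverge in $\Omega\setminus\Sigma$ to an integral varifold with locally bounded first variation. The weight of the limit is $\mu_t$, and an integral varifold is determined by its weight. This proves the first assertion. It also shows that $S_t^j\to S_{\mu_t}$ in $\Omega\setminus\Sigma$ along the whole chosen subsequence.

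Let $\Phi$ be a continuous matrix field with compact support in $(\Omega\setminus\Sigma)\times(0,T_*)$, and put
\[
q_j(t):=\Big|\int\Phi(\cdot,t):d(S^j_t-S_{\mu_t})\Big|.
\]
These functions are uniformly bounded, and we have shown that $q_j\chi_{\{a^j\leq N\}}\to0$ a.e.\ for every $N$. Since $|\{a^j>N\}|\leq M/N^2$, dominated convergence gives $\limsup_j\int q_j\,dt\leq C/N^2$. Now let $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t<T_*$ we take the objects constructed above, and for $t\geq T_*$ we define them by (B.iii). We have already proved (A.i), (C) and statement (i). We have also proved (B), except for $\supp\mu_t\cap O=\emptyset$. For $t<T_*$ this will follow from (E.i), and for $t\geq T_*$ it follows from admissibility.

\medskip\noindent\textbf{Statement (ii).}
Proposition \ref{prop:L2} gives $T_*=\infty$ and $|\lambda|\leq C(1+\bar a)$, where $\bar a$ is a weak limit point of $a^j$ in $L^2(0,\infty)$. If $|\partial O|=0$, every admissible $E$ with $|E|=|U_0|$ has $|E\cap D|=|U_0\cap D|$. If this number lies in $(0,|D|)$ and $D$ is connected, then $P(E;D)>0$, so $E$ is not jammed.

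\medskip\noindent\textbf{Part (A.ii).}
We have $\cE^j(s)\to\mu_s(\Omega)$ for $s=0$ and for a.e.\ $s<T_*$. For such $s$ and for $t<T_*$, the inequality follows from \eqref{eq:energy} and \eqref{eq:v}. It extends to every continuity point $s$ of $s\mapsto\mu_s(\Omega)$, hence to all but countably many $s$. It extends to $t\geq T_*$ because $P(E(T_*))\leq\liminf_{t\uparrow T_*}\mu_t(\Omega)$.

\medskip\noindent\textbf{Part (D.i).}
The right-hand side of \eqref{eq:local} is bounded in $L^1(\Omega\times(0,T))$ for $T<T_*$. Passing to the limit gives \eqref{eq:L2flow} with $U=\Omega$. Next, \eqref{eq:m} and Proposition \ref{prop:integral} give
\[
\Big|\int v\cdot X\,d\mu\Big|^2\leq M\int|X-\Pi X|^2d\mu\qquad\text{for }X\in C_c\big((\Omega\setminus\Sigma)\times(0,T_*);\R^d\big).
\]
By density we may take $X=\Pi v$, and we find $\Pi v=0$ in $\Omega\setminus\Sigma$.

We claim that $(v,1)$ is tangent to any $C^1$ hypersurface $\Gamma\subset\Omega\times(0,T_*)$ at $\mu$-a.e.\ point of $\Gamma$. Locally write $\Gamma=\{F=0\}$, with $F\in C^1$ and $\nabla_{x,t}F\neq0$. Take $\vartheta\in C_c^1(\R)$ with $\vartheta'(0)=1$, and use $\eta=\delta\varphi\,\vartheta(F/\delta)$ in \eqref{eq:L2flow}, where $\varphi$ is a test function supported in the chart. As $\delta\to0$, dominated convergence gives
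\[
\int_\Gamma\varphi\,(F_t+v\cdot\nabla F)\,d\mu=0,
\]
which proves the claim.

Up to an $\mathcal H^{d-1}$-null set, $\partial O\setminus\Sigma$ is covered by countably many $C^1$ hypersurfaces of $\Omega$. Their tangent spaces agree with those of $\mu_t$ at $\mu_t$-a.e.\ point. The claim, applied to their products with $(0,T_*)$, gives $v=\Pi v=0$ on $\partial O\setminus\Sigma$.

By \eqref{eq:CS}, we have $|\iint\chi\,\eta_t|\leq\sqrt{2M}\|\eta\|_{L^2(\mu)}$ for $\eta\in C_c^1(\Omega\times(0,T_*))$. Together with $\|\nabla\chi_{E(t)}\|\leq\mu_t$, this shows that $\|\nabla_{x,t}\chi\|\ll\mu$. By De Giorgi's structure theorem, $\nabla_{x,t}\chi$ is concentrated on countably many $C^1$ hypersurfaces and is normal to them. The claim therefore gives $\partial_t\chi+v\cdot\nabla\chi=0$. For earlier results of this kind, see \cite[Proposition 4.5]{MR08} and \cite{Ta26}.

\medskip\noindent\textbf{Part (D.ii).}
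Let $X$ be as in (D.ii). Choose $\varphi\in C_c^1(\Omega\setminus\Sigma;[0,1])$ equal to $1$ on $\supp X$. A vector in $\cC(x)$ also lies in $\cC(y)$ for all $y$ near $x$. So a partition of unity gives a smooth field $Y$ with $Y(x)\in\cC(x)$ on $\supp\varphi$.

For $\kappa>0$ put $X_\kappa:=\varphi(X+\kappa Y)=X+\kappa\varphi Y$. Since $\overline{\cC(x)}+\cC(x)\subset\cC(x)$, Lemma \ref{lem:reaction}(i) gives $R^j\cdot X_\kappa\geq0$ for large $j$. Multiply \eqref{eq:variation} by a nonnegative $\eta\in C_c((0,T_*))$ and integrate in time. We pass to the limit using Propositions \ref{prop:choice}(i) and \ref{prop:integral}, \eqref{eq:phase}, \eqref{eq:v} and the weak convergence of $\lambda^j$. This gives
\[
\int\eta(t)R_t(X_\kappa)\,dt\geq0.
\]
Letting $\kappa\to0$, we get $R_t(X)\geq0$ for a.e.\ $t$. The permitted fields supported in a given compact set form a separable subset of $C^1$. Hence the exceptional set of times can be chosen independently of $X$.

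\medskip\noindent\textbf{Part (E).}
Let $Z_\pm$ consist of the points of $\Omega\times[0,T_*)$ that have a relative neighborhood on which $\pm r^j\geq c$, for some $c>0$ and all large $j$. These sets are relatively open. We treat $Z_+$.

Near a point of $Z_+$, the function $z:=1-\phi^j$ satisfies
\[
0<z\leq2e^{-2c/\eps_j},\qquad|z_t-\Delta z|\leq C\eps_j^{-2}z.
\]
Hence $Z_+(t)\subset E(t)^\circ$. For $t>0$, the interior gradient estimate for the heat operator shows that $\nabla z$ is exponentially small as well, so $\mu_t(Z_+(t))=0$. For $t=0$ this follows from $\mu_0(U_0^\circ)=0$.

Let $B_{4s}(y)\subset U_0^\circ$ with $s$ small, and put $U:=B_{2s}(y)\subset G_+$ and $\gamma:=s/4$. Define
\[
b:=s-|x-y|+c_j(t),\qquad c_j(t):=\int_0^t\lambda^j-\Big(\frac{2d}s+1\Big)t.
\]
There is $t'>0$ such that $|c_j|\leq s/4$ on $[0,t']$ for all large $j$. On $U\times(0,t')$, the function $b$ is a barrier with forcing $\lambda^j-1$, for some $\delta>\gamma$. We have $\zeta_\gamma(b)=-\infty$ on $\partial U$, and $r_0^j\geq\gamma$ in $\overline U$ by \eqref{eq:r0}. Since $\eps_j\leq j^{-3}$, Lemma \ref{lem:barrier} applies for large $j$. It gives $r^j\geq\gamma/2$ on $B_{s/2}(y)\times[0,t']$. Thus $Z_+(0)=U_0^\circ$.

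If $B_{4s}(y)\subset O_+$, the same argument works for all times with $c_j=0$ and $\ell=2dj$. This completes the proof of (E.i).

Let $Q$ and $w$ be as in (E.ii), with $\delta$ from the definition of a barrier. By compactness, there is $\gamma\in(0,\delta/4)$ such that $r^j\geq\gamma$ on $\partial_pQ\cap\{w\geq-4\gamma\}$ for large $j$. Put
\[
b:=w+\gamma\Big(2-\frac{t-t_1}{t_2-t_1}\Big)+\int_{t_1}^t(\lambda^j-\lambda).
\]
For large $j$ we have $w+\gamma/2\leq b\leq w+5\gamma/2$. Hence $b$ is a barrier with forcing $\lambda^j-\gamma/(t_2-t_1)$ on $\{|b|<3\gamma/2\}$, and $r^j\geq\zeta_\gamma(b)$ on $\partial_pQ$. Since $g^j\geq\lambda^j$ in $G_+$, Lemma \ref{lem:barrier} gives $r^j\geq\gamma/4$ on $Q\cap\{w>-\gamma/4\}$. This proves (E.ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:law}]
(i) For $X$ supported in $D$, both $X$ and $-X$ are permitted in (D.ii). So $R_t=0$ in $D$. Since $\nu\|\nabla\chi_{E(t)}\|=\theta^{-1}\nu\,\mu_t$ there, we obtain $h=v+\lambda\nu/\theta\in L^2(\mu_t)$. The remaining conditions are part of (A.i) and (D.i).

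(ii) By approximation, the measure $R_t$ is nonnegative on all continuous fields with $X\cdot n\geq0$ on $\partial O$. Hence it is supported in $\partial O$, and $R_t=n|R_t|$.

Let $s$ be the signed distance to $\partial O$, positive outside $O$. Near $\partial O$ extend $n$ as $\nabla s$, and let $n_\kappa:=\Psi_\kappa*n$, so that $|\nabla n_\kappa|\leq C$. Let $\vartheta\in C_c^1(\R)$ be nonincreasing on $[0,\infty)$ with $\vartheta(0)=1$. For $0\leq\varphi\in C^1(\Omega)$ and $X:=\varphi\,\vartheta(s/\delta)n_\kappa$, we have on $\supp\mu_t\subset\{s\geq0\}$
\[
\Pi:\nabla X\leq\vartheta(s/\delta)\big(\nabla\varphi\cdot\Pi n_\kappa+C\varphi\big)+\delta^{-1}\varphi\,\vartheta'(s/\delta)\,n\cdot\Pi n_\kappa.
\]
As $\kappa\to0$, the last term converges uniformly to a nonpositive function. On $\partial O$ we have $\Pi n=0$ and $v=0$ $\mu_t$-a.e. Letting first $\kappa\to0$ and then $\delta\to0$ in $R_t(X)$, we obtain
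\[
\int\varphi\,d|R_t|\leq(C+|\lambda(t)|)\int_{\partial O}\varphi\,d\mu_t.
\]
The assertion follows with $\varrho:=d|R_t|/d\mu_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:defect}]
We restart the flow finitely many times. This way of reducing an energy defect was used for the Euler system in \cite{FJL25}.

Take a weak solution, and let $t_0>0$ be the first time at which $P(E(t))\leq P(U_0)-\kappa$. The set of such times is closed, by lower semicontinuity. For $t<t_0$ we have $\mu_t(\Omega)\leq P(U_0)<P(E(t))+\kappa$. If no such time exists, or if $t_0\geq T_*$, we are done. Otherwise, on $[t_0,\infty)$ we use a weak solution starting from the admissible set $E(t_0)$, and we repeat the procedure. There are at most $P(U_0)/\kappa$ restarts.

It remains to check that a restart produces a weak solution. Properties (A)--(D) are preserved, because $E$ is continuous at $t_0$ and the mass can only drop there. The jump of $\mu_t$ adds at most $2P(U_0)$ to the constant in \eqref{eq:L2flow}.

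For (E), join the old set $Z_\pm$ for $t<t_0$ to the new one for $t\geq t_0$, and take the relative interior. Then (E.i) holds. Let $w$ be as in (E.ii) for $Z_+$, with $t_1<t_0<t_2$. For small $c>0$, the functions $w+c$ and $w+2c$ satisfy the same hypotheses. Apply the old property (E.ii) to $w+2c$ on $(t_1,t_0)$. By $L^1$ continuity, $U\cap\{w(\cdot,t_0)\geq-c\}\subset E(t_0)^\circ$. We can therefore apply the new property (E.ii) to $w+c$ on $(t_0,t_2)$. Hence the open set $Q\cap\{w>-c\}$ lies in $Z_+$.
\end{proof}

\section{Proofs of Theorem \ref{thm:unique} and Proposition \ref{prop:example}}\label{sec:unique}

For a regular family, let $\pi$ be the nearest point projection onto $\partial U_t$. Normal coordinates are bi-Lipschitz on $\{|\sd|<s_0/2\}$. Almost everywhere on this set, $\sd_t=V\circ\pi$ and $-\Delta\sd=\sum_i\kappa_i/(1-\kappa_i\sd)$, where $\kappa_i$ are the principal curvatures at $\pi$. Hence
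\begin{equation}\label{eq:distance}
\big|\sd_t-\Delta\sd-(V+H)\circ\pi\big|\leq C_0|\sd|\qquad\text{a.e.\ in }\{|\sd|<s_0/2\},
\end{equation}
where $C_0>0$ depends only on $d$ and $s_0$.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $T':=\min\{T,T_*\}$. It is positive, because $U_0$ is not jammed. For $t<T'$ put
\[
\alpha(t):=\int_0^t(\lambda-\lambda^*),\qquad\bar\alpha(t):=\max_{[0,t]}\alpha,\qquad t_0:=\sup\{t<T':\alpha=0\text{ on }[0,t]\}.
\]
We will show that a nonzero $\alpha$ displaces the free part of the interface by more than the volume constraint allows.

\medskip\noindent\textbf{Step 1: a global barrier.}
Let $t'<T'$, and suppose that $A:=\max_{[0,t']}|\alpha|$ is sufficiently small. With $C_1:=4C_0e^{2C_0T}$, we claim that
\begin{equation}\label{eq:global}
\big\{\sd(\cdot,t)>\bar\alpha(t)-\alpha(t)+C_1A(t-t_0)_+\big\}\subset Z_+(t)\qquad\text{for }0\leq t<t'.
\end{equation}
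For small $\kappa>0$, let $\beta$ solve $\beta=\kappa+\bar\alpha-\alpha+2C_0\int_0^t\beta$. Then
\[
\kappa\leq\beta\leq\kappa e^{2C_0T}+\bar\alpha-\alpha+C_1A(t-t_0)_+,\qquad\beta'\geq\lambda^*-\lambda+2C_0\beta,\qquad\beta'\in L^2(0,t').
\]
Let $w:=\sd-\beta$. Where $|w|<\kappa/2$, we have $\kappa/2<\sd<2\beta$.

Since $O_+$ is $C^1$, there is $s_1\in(0,s_0/2)$ such that the inner normal segments of length $s_1$ from $\partial O_+$ lie in $O_+$, apart from their starting points. For small $A$ and $\kappa$, we have $2\beta<s_1$. Let $K_\kappa\subset O_+$ be the compact set formed by the points of these segments at distance between $\kappa/2$ and $s_1$ from their starting points.

At a point of $\partial U_t\cap\overline{O_+}$, the inner normals of $U_t$ and $O_+$ agree. Therefore, if $|w(x,t)|<\kappa/2$ and $x\notin K_\kappa$, then $\pi(x,t)\in G_-$. At almost every such point, \eqref{eq:flow} and \eqref{eq:distance} give
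\[
w_t-\Delta w\leq\lambda^*+2C_0\beta-\beta'\leq\lambda.
\]
So $w$ is a barrier with forcing $\lambda$ on $(G_+\setminus K_\kappa)\times(0,t')$. By (E.i), $K_\kappa\subset Z_+(t)$ and $\{w(\cdot,0)\geq0\}\subset Z_+(0)$. Also $w<0$ on $\overline{O_-}$. Hence (E.ii) gives $\{w(\cdot,t)\geq0\}\subset Z_+(t)$ for $t<t'$. Letting $\kappa\to0$ proves \eqref{eq:global}.

\medskip\noindent\textbf{Step 2: a local barrier.}
Suppose that $t_0<T'$. For small $\tau>0$, take $t'=t_0+\tau$. Then $A>0$, and $A\to0$ as $\tau\to0$. Choose $t_0<t_1<t_2<t'$ with $|\alpha(t_1)|\geq(1-\tau)A$. By symmetry we may assume that $\alpha(t_1)>0$. For small $\tau$, \eqref{eq:global} gives
\begin{equation}\label{eq:three}
\begin{gathered}
U_{t_0}\subset Z_+(t_0),\qquad\{\sd(\cdot,t)>3A\}\subset Z_+(t)\quad\text{for }t\leq t_2,\\
\{\sd(\cdot,t_1)>(1+C_1)\tau A\}\subset Z_+(t_1).
\end{gathered}
\end{equation}

Fix $x_0\in\partial U_{t_0}\cap D$, and let $e:=\nabla\sd(x_0,t_0)$. All balls below are centered at $x_0$. By interpolation, $\nabla\sd$ is continuous in $(x,t)$ near $(x_0,t_0)$. Fix $s>0$ such that $\overline{B_{2s}}\subset D$ and, for small $\tau$, $e\cdot\nabla\sd\geq1/2$ on $B_{2s}\times[t_0,t']$. Let $q_0\in C^\infty(\Omega;[1/8,10])$ equal $1/8$ on $B_{s/2}$ and $10$ outside $B_{3s/4}$. With a constant $N$ to be fixed, and with $\tau\leq1/(8N)$, set
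\[
q:=q_0(x)+N(t-t_0),\qquad F_t:=\{x:x-Aq(x,t)e\in U_t\}.
\]
The map $x\mapsto x-Aqe$ differs from the identity by $O(A)$ in $C^2$. So for small $A$, the family $(F_t)$ is regular, with $s_0/2$ in place of $s_0$. At corresponding boundary points,
\[
H_F=H+O(A),\qquad V_F=\frac{V-AN\,e\cdot\nu}{|\nu-A(e\cdot\nu)\nabla q_0|}.
\]
In $B_{2s}$ we have $V+H=\lambda^*$ and $e\cdot\nu\geq1/2$. Let $\sd_F$ be the signed distance function of $F_t$. Applying \eqref{eq:distance} to $(F_t)$, we see that $w:=\sd_F+\alpha$ satisfies
\[
w_t-\Delta w\leq\lambda+(C_2-N/4)A\qquad\text{a.e.\ in }Q\cap\{|w|<A\},\quad Q:=B_s\times(t_0,t_2).
\]
Here $C_2$ is independent of $N$ and $\tau$. We fix $N:=4C_2+1$, so that $w$ is a barrier with forcing $\lambda$.

Suppose that $(x,t)\in\overline Q$ and $w(x,t)\geq0$. Then there is $y\in\overline{F_t}$ with $|x-y|\leq|\alpha(t)|$. We have $0\leq\sd(y-Aq(y,t)e,t)\leq\sd(y,t)-Aq(y,t)/2$, and hence
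\[
\sd(x,t)\geq Aq(y,t)/2-|\alpha(t)|.
\]
The right-hand side is positive if $t=t_0$, and it is at least $4A$ if $x\in\partial B_s$. By \eqref{eq:three}, $\partial_pQ\cap\{w\geq0\}\subset Z_+$. Thus $Q\cap\{w\geq0\}\subset Z_+$.

On $B_{s/2}$, the set $F_{t_1}$ is a translate of $U_{t_1}$ by at most $A/4$. So if $x\in B_{s/4}$ and $\sd(x,t_1)\geq-A/2$, then $w(x,t_1)\geq-3A/4+(1-\tau)A\geq0$. Combining this with \eqref{eq:three}, we find
\begin{align*}
|E(t_1)|-|U_{t_1}|&\geq\big|B_{s/4}\cap\{-A/2\leq\sd(\cdot,t_1)<0\}\big|-\big|\{0<\sd(\cdot,t_1)\leq(1+C_1)\tau A\}\big|\\
&\geq(c-C\tau)A,
\end{align*}
with $c,C>0$ independent of $\tau$. For small $\tau$ this contradicts $|E(t_1)|=|U_0|=|U_{t_1}|$. Hence $t_0=T'$.

\medskip\noindent\textbf{Step 3: conclusion.}
We now have $\lambda=\lambda^*$ a.e.\ in $(0,T')$, and \eqref{eq:global} gives $U_t\subset E(t)^\circ$ for $t<T'$. The volumes agree, so $E(t)=U_t$ up to a null set. By continuity this also holds at $t=T'$. Since $U_{T'}$ is not jammed, $T_*>T$.

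The transport equation in (D.i) gives $v\cdot\nu=-V$ a.e.\ on $\partial U_t$. At a contact point $x$, the function $\sd(x,\cdot)$ has an extremum, so $V=0$ a.e.\ on the contact set. Thus $HV=\lambda^*V-V^2$ a.e., while $\int_{\partial U_t}V\,d\mathcal H^{d-1}=0$. The first variation formula for the perimeter holds for regular families, as one sees by mollifying their local graph functions. Together with (A.ii), it gives
\[
P(U_t)=P(U_0)-\int_0^t\int_{\partial U_s}V^2\,d\mathcal H^{d-1}ds\geq P(U_0)-\int_{\Omega\times(0,t)}|v|^2d\mu\geq\mu_t(\Omega).
\]
By (B.ii), $\mu_t=\mathcal H^{d-1}\lfloor_{\partial U_t}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $O_+:=\{0<x_d<\frac18\}\cup\{\frac12<x_d<\frac58\}$. The components of $D$ are $D_1=\{\frac18<x_d<\frac12\}$ and $D_2=\{\frac58<x_d<1\}$. For small $\ell\geq0$ and small $b_1,b_2>0$, form a set as follows. Remove from $\Omega$ the slab $\{\frac18+\ell\leq x_d\leq\frac12-\ell\}$ and two disjoint closed balls of radius $b_2$ in $D_2$. Then add an open ball of radius $b_1$ in the middle of the slab. The centers are fixed.

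The spheres move by $V=\lambda^*-H$ exactly when
\begin{equation}\label{eq:ODE}
b_1'=\lambda^*-\frac{d-1}{b_1},\qquad b_2'=-\lambda^*-\frac{d-1}{b_2}.
\end{equation}
Let $c:=2^{1/d}$. On a short interval $[t_0,T_1)$ take
\[
\ell=0,\qquad b_2^2=\frac{2(d-1)}c(T_1-t),\qquad b_1=cb_2,\qquad\lambda^*=-\frac{(d-1)(c-1)}{cb_2}.
\]
Then \eqref{eq:ODE} holds, and the volume is constant because $b_1^d=2b_2^d$. The flat faces rest on $\partial O_+$, where $V=0>\lambda^*-H$. So \eqref{eq:flow} holds.

For $t<t_0$, solve \eqref{eq:ODE} and $\ell'=\lambda^*$ backward from $t_0$, with
\[
\lambda^*=\frac{(d-1)d\omega_d\,(b_1^{d-2}-2b_2^{d-2})}{2+d\omega_d\,(b_1^{d-1}+2b_2^{d-1})},
\]
where $\omega_d$ is the volume of the unit ball. This choice keeps $2\ell+\omega_d(b_1^d-2b_2^d)$ constant. It is negative near $t_0$, because $c^{d-2}<2$. Hence $\ell>0$ on a short interval before $t_0$, and we place the origin of time in that interval. Then $U_0$ is smooth and contains $\overline{O_+}$.

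We have constructed a strong solution on $[0,T]$ for every $T<T_1$. By Theorem \ref{thm:unique}, every weak solution agrees with it on $[0,T_1)$. Its limit at $T_1$ is $\Omega\setminus\overline{D_1}$, which is jammed, so $T_*=T_1$. On $(t_0,T_1)$, the function $\lambda^2$ is a positive multiple of $(T_1-t)^{-1}$, which is not integrable.
\end{proof}

\end{document}
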